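\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BEM}{\mathrm{BE}[\cM]}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\PSP}{\textbf{PSPACE}}
\newcommand{\EXPS}{\textbf{EXPSPACE}}
\newcommand{\TOW}{\textbf{TOWER}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\Rt}{\mathsf{R}}

\title{A Complexity Dichotomy for Interval Temporal Logics\\ under the Homogeneity Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over finite linear orders, interval temporal logics become decidable under the homogeneity assumption, but at very different costs. The logic D of sub-intervals is \PSP-complete, the logic BE of prefixes and suffixes is \EXPS-complete, and the logic of chop is non-elementary. The border of elementary decidability has so far been explored one logic at a time.

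In this paper, we locate that border for all extensions of BE by finitely many modalities of any arity, each given by an ordering of the endpoints of the intervals involved. For every such logic, satisfiability and model checking are either both in 4-\EXPS\ or both \TOW-complete, and a polynomial-time test on the modalities tells which. For modalities whose arguments are proper sub-intervals of the current interval, we obtain the exact complexity. The problems are \TOW-complete if the arguments of some modality cover the current interval, and \EXPS-complete otherwise.
\end{abstract}

\section{Introduction}

Interval temporal logics evaluate formulas on stretches of time. Their modalities come from the ways in which the endpoints of a few intervals can be ordered. Two intervals give Allen's relations and the unary modalities of Halpern and Shoham's logic HS~\cite{HS91}. Three intervals give binary modalities, among them the chop C and its two companions in Venema's logic CDT~\cite{Ven91}. With unrestricted valuations most of these logics are undecidable, including the fragment BE of prefixes and suffixes~\cite{Lod00,BDG14}.

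The \emph{homogeneity assumption} makes a letter true on an interval exactly when it is true at all its points. A finite model is then a word, and decidability follows by translation into first-order logic. The resulting procedure is non-elementary, and by Stockmeyer's theorem~\cite{Sto74} this cannot be avoided for chop. The question is therefore which modalities admit an elementary procedure.

Bozzelli, Molinari, Montanari, Peron, and Sala~\cite{BMM22} proved that satisfiability and model checking (MC) for the logic D of sub-intervals are \PSP-complete, and proposed to approach BE by adding one modality at a time. The same bound was obtained for D with prefixes or with suffixes~\cite{BMPS21}. Della Monica, Montanari, Puppis, and Sala~\cite{DMPS23} then proved that BE is \EXPS-complete.

In this paper, we answer the question for all extensions of BE by modalities of this kind, of any arity. We call an ordering of endpoints a \emph{pattern}, and we write $\BEM$ for BE extended with a finite set $\cM$ of patterns. We define a graph-theoretic property of $\cM$, called \emph{tameness}, which can be tested in polynomial time. If $\cM$ is tame, then satisfiability and MC for $\BEM$ are in 4-\EXPS. Otherwise they are \TOW-complete (Theorem~\ref{thm:main}). When the patterns look only inside the current interval, the criterion becomes a covering condition, and the tame logics are \EXPS-complete (Corollary~\ref{cor:sub}).

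\begin{table}[t]
\centering
\caption{BE extended with some binary modalities. The current interval is $[x,y]$, and $u,v$ are existentially quantified.}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
Modality & Endpoints & Arguments & Complexity\\
\midrule
chop with a gap & $x<u<v<y$ & $[x,u],\ [v,y]$ & \EXPS-complete\\
chop of a proper prefix & $x<u<v<y$ & $[x,u],\ [u,v]$ & \EXPS-complete\\
overlapping chop & $x<u<v<y$ & $[x,v],\ [u,y]$ & \TOW-complete\\
C & $x<u<y$ & $[x,u],\ [u,y]$ & \TOW-complete \cite{Sto74,Sch16}\\
T & $x<y<u$ & $[y,u],\ [x,u]$ & elementary\\
T$'$ (Venema's D) & $u<x<y$ & $[u,x],\ [u,y]$ & elementary\\
T and T$'$ together & & & \TOW-complete\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} lists some instances. Chop can be nested with negation to any depth without leaving \EXPS, as long as each occurrence stands directly under a modality for proper prefixes, suffixes, or sub-intervals. On the other hand, two modalities that are elementary separately may be non-elementary together, so there is no largest elementary logic.

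Both halves of the proof cut a word in two and study the truth values of a formula on the intervals that cross the cut. For tame logics, we show that a player who knows the left endpoint and a player who knows the right one can compute these values with little communication. For all other logics, we show how to turn an equality test on $N$ values into one on $2^{N/2}$ values.

\paragraph{Related work.}
MC for HS under homogeneity was introduced in~\cite{MMM16}, and the \EXPS\ lower bound for BE is from~\cite{BMM19}. The view of these logics as weakenings of chop is developed in~\cite{BMPS20}. The closest work is~\cite{DMPS23}, whose normal form rests on the observation that homogeneity limits the ways in which overlapping intervals can behave. We take that idea from there. The exponentiation of equality tests goes back to Stockmeyer~\cite{Sto74}. Encoding a grid by intervals none of which contains another is standard in undecidability proofs for HS~\cite{BDG14}. For the basic facts on communication protocols we refer to~\cite{KN97}. In the point-based setting no dichotomy arises, since every finite set of MSO-definable modalities gives a logic in \PSP~\cite{GK03}. We know of no earlier classification of polyadic interval modalities under homogeneity.

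\paragraph{Organization of the paper.}
Section~\ref{sec:logic} defines patterns, tameness, and the matrices of a formula. Section~\ref{sec:sat} proves the upper bounds for satisfiability, and Section~\ref{sec:mc} carries them over to MC. Section~\ref{sec:hard} proves the lower bound and completes the classification.

\section{The logics $\BEM$ of interval patterns}\label{sec:logic}

A finite homogeneous model is a non-empty word $w$ over $2^{AP}$, with positions $1,\dots,|w|$. Formulas are evaluated on intervals $[x,y]$ with $x\le y$. A letter $p$ holds on $[x,y]$ if it labels every position from $x$ to $y$. The formulas $\dm B\varphi$, $\dm E\varphi$, and $\dm D\varphi$ say that $\varphi$ holds on some proper prefix, proper suffix, and proper sub-interval, respectively. The last is definable from the first two.

\begin{defi}
A \emph{pattern} $P$ consists of \emph{points} $1,\dots,k$, a \emph{root} $(s,t)$ with $s\le t$, and \emph{edges} $(a_1,b_1),\dots,(a_m,b_m)$ with $a_i\le b_i$. Every point must be an end of the root or of an edge. The formula $\dm P(\varphi_1,\dots,\varphi_m)$ holds on $[x,y]$ if there is a strictly increasing map $h$ from points to positions such that $h(s)=x$, $h(t)=y$, and each $\varphi_i$ holds on $[h(a_i),h(b_i)]$. We call $h$ a \emph{witness}.
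\end{defi}

For a finite set $\cM$ of patterns, the formulas of $\BEM$ are built from letters by $\neg$, $\vee$, $\dm B$, $\dm E$, and $\dm P$ for $P\in\cM$. The set $\cM$ is fixed, and $|\varphi|$ is the number of symbols of $\varphi$. A formula is \emph{satisfiable} if it holds on some interval of some word. Each modality of HS, including $\dm B$ and $\dm E$, is a finite disjunction of patterns with one edge.

An edge equal to the root only contributes a conjunct, and it can be switched off with the argument $\top$. We therefore assume throughout that \emph{no edge equals the root}. A \emph{loop} is an edge $(a,a)$. A \emph{gap} is a pair $(i,i+1)$ of points, and an edge $(a,b)$ \emph{spans} it if $a\le i<b$. A \emph{sub-interval pattern} is one with $s=1$ and $t=k$. It is \emph{covering} if $k>1$ and every gap is spanned by an edge.

\subsection{Windows, ports, and tameness}

Let $P$ be a pattern with $s<t$. A \emph{window at $s$} is a set of consecutive points that contains $s$ but not $t$, and in which every gap is spanned by an edge having both ends in the set. Thus $\{s\}$ is always a window. Windows at $t$ are defined in the same way. Intuitively, a window is a set of points that short intervals can hold close to an endpoint.

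\begin{defi}
A \emph{view} of $P$ is a pair $(\Lambda,\Lambda')$ of disjoint sets, not both empty, where $\Lambda$ is empty or a window at $s$, and $\Lambda'$ is empty or a window at $t$. It is \emph{two-sided} if neither set is empty. Points outside $\Lambda\cup\Lambda'$ are \emph{remote}.

A view determines an undirected multigraph on the points. Its \emph{firm links} are the edges other than loops. Its \emph{loose links} are the gaps whose two points are both in $\Lambda$, both in $\Lambda'$, or both remote. Two points are \emph{tied outside} a set $A$ if they are connected after $A$ is deleted, and remain connected after any one loose link is deleted as well. Every point not in $A$ is tied to itself.
\end{defi}

If positions carry values, a firm link can enforce an equality between two values, whereas a loose link can only enforce an inequality. Tied points are those between which an equality can be enforced.

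\begin{defi}
A \emph{grade} is a pair $(\lambda,\rho)\in\{0,1,2\}^2$. Fix a grade and a view in which $o\in\{s,t\}$ has a window. The \emph{ports} of $o$ are the points $u\ne o$ that lie in this window or are joined to $o$ by an edge. Put $d=\lambda$ if $o<u$, and $d=\rho$ if $u<o$. The port $u$ is \emph{wide} if
\begin{itemize}
\item it lies in the window of $o$, or
\item it is remote and $d\ge1$, or
\item it lies in the other window and $d=2$.
\end{itemize}
Otherwise it is \emph{narrow}.
\end{defi}

At a wide port, an endpoint can offer an arbitrary set of values. The grade records in which situations the left and the right endpoint of an argument are able to do so.

\begin{defi}\label{def:tame}
A grade $(\lambda,\rho)$ is \emph{stable} for $P$ if the following conditions hold.
\begin{description}
\item[(S1)] In no two-sided view is a wide port of $s$ tied outside $\{s,t\}$ to a wide port of $t$.
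\item[(S2)] If, in some two-sided view, a wide port of $s$ is tied outside $\{s\}$ to $t$, then $\lambda=2$.
\item[(S3)] If, in some view $(\Lambda,\emptyset)$, a wide port of $s$ is tied outside $\{s\}$ to $t$, then $\lambda\ge1$.
\item[(S4)] The mirror images of (S2) and (S3) hold, with $s,\Lambda,\lambda$ exchanged for $t,\Lambda',\rho$.
\end{description}
Every grade is stable for a pattern with $s=t$. The set $\cM$ is \emph{tame} if some grade is stable for all its patterns.
\end{defi}

There are nine grades, and a pattern has $O(k^4)$ views. Hence tameness is decidable in polynomial time.

\begin{prop}\label{prop:ex}
\begin{enumerate}
\item Every grade is stable for a pattern with one edge.
\item Every grade is stable for a pattern with an unspanned gap between $s$ and $t$.
\item No grade is stable for a covering sub-interval pattern.
\item The sets $\{\mathrm T\}$ and $\{\mathrm T'\}$ are tame, but $\{\mathrm T,\mathrm T'\}$ is not.
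\end{enumerate}
\end{prop}
\begin{proof}
(1) If $s$ has a port, then the edge lies inside $\Lambda$ or has $s$ as an end, and so $t$ has no port. In the first case no link leaves $\Lambda$. In the second case no firm link survives the deletion of $s$, so no two distinct points are tied. The argument for $t$ is symmetric.

(2) The point $s$ and its ports lie on one side of the gap, and $t$ and its ports lie on the other. The gap is the only possible link between the two sides.

(3) Take a minimal set of edges that spans all gaps. Exactly one of them ends at $t$, say $(u,t)$, and $u>s$. The others span a window $\Lambda$ at $s$ that contains $u$. In the view $(\Lambda,\{t\})$, condition (S2) forces $\lambda=2$. By symmetry $\rho=2$. Then $u$ is a wide port of both $s$ and $t$ in this view, contrary to (S1).

(4) The pattern T has root $(1,2)$ and edges $(2,3)$ and $(1,3)$. The only port of $s$ is $3$, and it is narrow if $\lambda=0$. So $(0,2)$ is stable for T, and $(2,0)$ is stable for its mirror image T$'$. The view $(\{1\},\{2,3\})$ of T forces $\rho=2$, and T$'$ likewise forces $\lambda=2$. With grade $(2,2)$, the point $3$ violates (S1) in that view.
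\end{proof}

\subsection{A matrix representation of interval models}

A \emph{relation} is a set of intervals of a word $w$. Each formula determines one, and we apply connectives and modalities to relations in the obvious way. A \emph{cut} is a number $c=z+\frac12$ with $0\le z\le|w|$. The \emph{matrix} of a relation $R$ at $c$ has a row for each $x<c$ and a column for each $y>c$, with entry $1$ if $[x,y]\in R$ and $0$ otherwise. A \emph{rectangle} is a product of any set of rows and any set of columns.

\begin{defi}\label{def:simple}
Let $N\ge2$. A relation is \emph{$(\lambda,\rho,N)$-simple} if its matrix at every cut has these properties.
\begin{itemize}
\item[(a)] It can be partitioned into at most $N$ rectangles, on each of which it is constant.
\item[(b)] If $\lambda=0$, it has at most $N$ distinct rows. If $\lambda=1$, it can be divided into at most $N$ \emph{strips} of consecutive columns, each with at most $N$ distinct rows.
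\item[(c)] The same holds for $\rho$, with rows and columns exchanged.
\end{itemize}
\end{defi}

The $1$-entries in a matrix of a letter form one rectangle, so letters are $(\lambda,\rho,4)$-simple for every grade. Complement preserves each of (a), (b), and (c). Union preserves each of them with $N^2$ in place of $N$, by taking common refinements.

\section{Satisfiability of tame logics over finite linear orders}\label{sec:sat}

In this section, we show that a modality preserves simplicity at any stable grade, with a polynomial increase of $N$. We then derive the decision procedures.

In the first two subsections we fix a pattern $P$ with $s<t$, a grade $(\lambda,\rho)$ stable for $P$, a word, and $(\lambda,\rho,N)$-simple relations $R_1,\dots,R_m$. We study the matrix of $R=\dm P(R_1,\dots,R_m)$ at a fixed cut $c$. \emph{Few} means at most $N^{O(1)}$, with a constant that depends only on $P$. For each $R_i$ and each cut we fix a partition as in Definition~\ref{def:simple}(a), and we call its rectangles of $1$-entries \emph{boxes}.

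\subsection{Localizing witnesses}

A \emph{zone} is a non-empty set of consecutive positions. The first lemma explains the role of windows.

\begin{lem}\label{lem:zones}
There are partitions $\Pi_0,\dots,\Pi_k$ of the positions into few zones, each refining the previous one, with the following properties.
\begin{enumerate}
\item No zone has positions on both sides of $c$. If $\lambda=1$ (resp., $\rho=1$), each zone to the right (resp., left) of $c$ lies within one strip of the matrix of each $R_i$ at $c$.
\item If $[x,y]\in R$ and $x<c<y$, then there are an index $j$ and a witness $h$ such that $(h^{-1}(Z),h^{-1}(Z'))$ is a two-sided view, where $Z$ and $Z'$ are the zones of $x$ and $y$ in $\Pi_j$.
\end{enumerate}
\end{lem}
\begin{proof}
To obtain $\Pi_0$, divide the word at $c$ and at the borders of the strips. Suppose that $\Pi_j$ is given. Consider a zone $Z$ of $\Pi_j$, lying between cuts $\alpha<\beta$, and a set $Q$ of consecutive points. For each edge with exactly one end in $Q$, choose a box of its relation. The box is taken at $\alpha$ if the other end precedes $Q$, and at $\beta$ otherwise.

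Call a strictly increasing map $Q\to Z$ a \emph{placement} if it satisfies the edges inside $Q$ and, for each edge with exactly one end in $Q$, puts that end in the corresponding side of the chosen box. If placements exist, select one with the least maximum and one with the greatest minimum. Do this for all $Z$, all $Q$, and all choices of boxes. Let $\Pi_{j+1}$ refine $\Pi_j$ by making each position of a selected placement a zone of its own. Each zone is split into few zones, and there are $k$ rounds.

For (2), start with any witness $h$ and $j=0$. Suppose that $h^{-1}(Z)$ is not a window; the case of $Z'$ is symmetric. Then $h^{-1}(Z)$ contains a gap spanned by no edge with both ends in $h^{-1}(Z)$. Let $Q$ be the part of $h^{-1}(Z)$ on the side of this gap away from $s$. An edge with exactly one end in $Q$ has its other end mapped outside $Z$. Its image therefore lies in a box at $\alpha$ or at $\beta$, and $h|_Q$ is a placement for these boxes.

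Replace $h|_Q$ by the selected placement with the least maximum if $Q$ precedes $s$, and by the one with the greatest minimum otherwise. The new map is strictly increasing, and it satisfies all edges because boxes are rectangles. In $\Pi_{j+1}$, it maps no point of $Q$ into the zones of $x$ and $y$. Hence the number of points mapped into these two zones has decreased. This can happen fewer than $k$ times.
\end{proof}

\subsection{Preservation of simplicity}

Fix $j$, zones $Z<c<Z'$ of $\Pi_j$, and a view $(\Lambda,\Lambda')$ with $\Lambda\ne\emptyset$. We define a matrix $S$ whose rows are the positions $x\in Z$.
\begin{itemize}
\item If the view is two-sided, the columns are the positions $y\in Z'$. The entry is $1$ if $[x,y]$ has a witness $h$ with $h^{-1}(Z)=\Lambda$ and $h^{-1}(Z')=\Lambda'$.
\item If $\Lambda'=\emptyset$, the zone $Z'$ is not used and the columns are all $y>c$. The entry is $1$ if $[x,y]$ has a witness $h$ with $h^{-1}(Z)=\Lambda$.
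\end{itemize}
These conditions assign a \emph{territory} to each point. It is $Z$ for $\Lambda$ and $Z'$ for $\Lambda'$. For a remote point it is the stretch before, between, or after the zones in use, according to the place of the point in $P$. A gap that is not a link joins two different territories, so its order is respected automatically.

Thus $S(x,y)=1$ if and only if the following system has a solution with $h(s)=x$ and $h(t)=y$. Every point lies in its territory and satisfies its loops, every firm link satisfies its relation, and $h(i)<h(i+1)$ for every loose link $(i,i+1)$.

All links at $s$ lead to ports. Substituting $x$ for $h(s)$ therefore leaves a condition on $x$ alone, coming from the loops, and a set of allowed positions in the territory of each port. We call this set the \emph{demand} of $x$ on the port. In a two-sided view, the demands of $y$ are defined likewise.

Let $A$ be $\{s\}$ or, if the view is two-sided, possibly $\{s,t\}$. Being tied outside $A$ is an equivalence relation: its classes are the $2$-edge-connected components obtained when firm links are doubled. The links between different classes are loose, and they form a forest on the classes. We call them \emph{bridges}. Choose a top class in each tree, taking the class of $t$ when the tree contains $t$.

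Let $u$ be the end of a bridge that is farther from the top, and consider the part of the system on the subtree containing $u$, including the demands. The \emph{bound} of the bridge is the least value of $h(u)$ in a solution of this part if $u$ is the left point of the bridge, and the greatest value otherwise. It is undefined if there is no solution. The subtree affects the rest of the system only through this bound.

\begin{lem}\label{lem:few}
As $x$ and $y$ range over the rows and columns of $S$:
\begin{enumerate}
\item the demand on a narrow port takes few values;
\item the bound of a bridge between remote points takes few values.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By symmetry, let $u$ be a narrow port of $s$, and consider the relation of an edge between $s$ and $u$. If $u$ is remote and $s<u$, then $\lambda=0$, and the positions allowed by the edge are determined by the row of $x$ at the right border of $Z$. If $u$ is remote and $u<s$, then $\rho=0$, and they are determined by the column of $x$ at the left border of $Z$. If $u\in\Lambda'$, then $\lambda\le1$, and they are determined by the row of $x$ at $c$, restricted to $Z'$. Each case leaves at most $N$ possibilities, the last by Lemma~\ref{lem:zones}(1).

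(2) Take a solution on the subtree that attains the bound. Consider an edge between a remote point of the subtree and a point of $\Lambda\cup\Lambda'$. Its image crosses a border of the zone of the latter point, and lies in a box at that border.

Now form a system on the remote points of the subtree alone. Keep their territories, their loops, and the links among them, and replace each of the edges just considered by membership in the appropriate side of its box. Any solution of this system can replace the remote part of the original solution, because no loose link joins a remote point to a window. So the bound equals the optimum of the new system. That system depends only on the boxes, for which there are at most $N^m$ choices.
\end{proof}

\begin{prop}\label{prop:preserve}
The relation $R$ is $(\lambda,\rho,N^{O(1)})$-simple.
\end{prop}
\begin{proof}
We first prove two claims about $S$.

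\smallskip\noindent\emph{Claim 1. If the view is two-sided, $S$ can be partitioned into few constant rectangles.}

Take $A=\{s,t\}$. We describe a protocol for a player who knows $x$ and a player who knows $y$. They first announce whether the loops at $s$ and $t$ are satisfied, and their demands on narrow ports. Give each class that contains a wide port of $s$ to the first player, and all other classes to the second. By (S1), the owner of a class now knows all demands on it.

The players process each tree from the leaves upwards. From the bounds of the bridges below a class, its owner computes the bound of the bridge above it. At a top class, the owner announces whether the tree has a solution. A bridge inside a window joins two classes with the same owner, so its bound need not be sent. Every other bridge joins remote points, and its bound is announced.

The number of messages is bounded in terms of $P$, and each takes few values by Lemma~\ref{lem:few}. So there are few transcripts. The inputs with a given transcript form a rectangle on which $S$ is constant.

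\smallskip\noindent\emph{Claim 2. If no wide port of $s$ is tied outside $\{s\}$ to $t$, then $S$ has few distinct rows.}

Take $A=\{s\}$, and let $H$ be the class of $t$. By hypothesis $H\cap\Lambda=\emptyset$. Also $\Lambda'\subseteq H$, since each gap of a window lies on a cycle inside it. Hence all bridges at $H$ join remote points.

The row of $x$ is determined by the loops at $s$, the demands of $x$ on its narrow ports, the bounds of the bridges at $H$, and the solvability of the other trees. None of these depends on $y$, and together they take few values by Lemma~\ref{lem:few}.

\smallskip
By Lemma~\ref{lem:zones}(2), the matrix of $R$ at $c$ is a union of boundedly many matrices, one for each $j$ and each two-sided view. Each of them is a grid of few matrices $S$, one for each pair of zones. Claim~1 now gives property (a) of Definition~\ref{def:simple}.

If $\lambda=1$, then (S2) makes Claim~2 applicable to all these matrices $S$. This gives (b), with the zones of $\Pi_k$ to the right of $c$ as strips. If $\lambda=0$, we write the matrix of $R$ as a union over all $j$ and all views $(\Lambda,\emptyset)$. Each member of this union is a stack of few matrices $S$, one for each zone $Z$. Then (S3) and Claim~2 give (b). Property (c) follows in the same way from (S4).
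\end{proof}

\subsection{A satisfiability checking procedure}

A \emph{presentation of width $r$} assigns to each position $z$ a bit $b_z$, a \emph{register} $\iota_z\in\{1,\dots,r\}$, a map $\mu_z$ from registers to registers, and a set $F_z$ of registers. The register of a position $x$ at the cut $x+\frac12$ is $\iota_x$. It is updated by $\mu_z$ at each later position $z$. The presented relation contains $[z,z]$ if $b_z=1$. It contains $[x,z]$, for $x<z$, if the register of $x$ at $z-\frac12$ belongs to $F_z$.

A relation with at most $r$ distinct rows at every cut has a presentation of width $r$, obtained by numbering the rows. Indeed, two rows that are equal at $z-\frac12$ agree in column $z$ and remain equal at $z+\frac12$.

\begin{thm}\label{thm:upper}
If $\cM$ is tame, then satisfiability for $\BEM$ is in 4-\EXPS.
\end{thm}
\begin{proof}
Take a grade that is stable for $\cM$. By Proposition~\ref{prop:ex}(1), it is also stable for the patterns of $\dm B$ and $\dm E$. Patterns with $s=t$ produce only zero matrices. By Proposition~\ref{prop:preserve} and induction, there is a constant $K$ such that, on every word, all subformulas of $\varphi$ are $(\lambda,\rho,N)$-simple with $N=4^{K^{|\varphi|}}$. A row is determined by the boxes that meet it. So all subformulas have presentations of width $r=2^N$, which is triply exponential in $|\varphi|$.

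Consider words annotated with a presentation of width $r$ for each subformula. Call such a word \emph{faulty} if the relation presented for some subformula differs from the result of applying its main operator to the relations presented for its arguments. For a letter, the comparison is with its true relation. Every word has an annotation that is not faulty, and every such annotation presents the true relations.

If the endpoints of an interval are marked, a nondeterministic automaton with $r^{O(1)}$ states can evaluate a modality on it, by guessing a witness and following one register per edge. We determinize this automaton, compare its answer with the presented one, and guess the subformula and the marks. This gives a nondeterministic automaton with $2^{r^{O(1)}}$ states for the faulty words.

The procedure guesses an annotated word one position at a time and runs the subset construction for this automaton on the fly. It also follows the register of a guessed left endpoint, to check that the relation presented for $\varphi$ is non-empty. It accepts if this check succeeds and the word is not faulty. It uses space $2^{r^{O(1)}}$, and Savitch's theorem removes the nondeterminism.
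\end{proof}

\subsection{The case of sub-interval patterns}

For sub-interval patterns, we can construct much smaller presentations directly.

\begin{thm}\label{thm:exps}
If $\cM$ consists of sub-interval patterns, none of them covering, then satisfiability for $\BEM$ is in \EXPS.
\end{thm}
\begin{proof}
We give each subformula $\psi$ a presentation of width $2^{O(|\psi|)}$, together with auxiliary data of exponential size at each cut. Correctness will be checkable by looking at one position and its two adjacent cuts at a time. The procedure then guesses the word and all these data from left to right, in exponential space.

A letter needs two registers. Negation complements $b_z$ and $F_z$, and disjunction uses pairs of registers. The patterns of $\dm B$ and $\dm E$ are not covering, and the pattern with one point is trivial. It remains to treat $\dm P(R_1,\dots,R_m)$, where $R_i$ has a presentation of width $r_i$ and some gap $(g,g+1)$ is spanned by no edge.

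Below, a \emph{partial witness} is a strictly increasing map on a range of points that satisfies the edges inside the range. Let $f(x)$ be the least $h(g)$ over partial witnesses on $1,\dots,g$ with $h(1)=x$. Let $f'(y)$ be the greatest $h(g+1)$ over partial witnesses on $g+1,\dots,k$ with $h(k)=y$. We put $\min\emptyset=+\infty$ and $\max\emptyset=-\infty$. Then
\[
[x,y]\in\dm P(R_1,\dots,R_m)\iff f(x)<f'(y).
\]

A \emph{configuration} $q$ consists of a gap $(i,i+1)$ with $i\ne g$ and a register for each edge that spans it. There are at most $kr_1\cdots r_m$ configurations. For a cut $c$, we define a value $v_c(q)$.
\begin{itemize}
\item If $i<g$, we call $q$ \emph{early}. Then $v_c(q)$ is the least $h(g)$ over partial witnesses on $i+1,\dots,g$ that lie to the right of $c$ and satisfy the spanning edges when their left ends have the given registers at $c$.
\item If $i>g$, we call $q$ \emph{late}. Then $v_c(q)$ is the greatest $h(g+1)$ over partial witnesses on $g+1,\dots,i$ that lie to the left of $c$ and give the left ends of the spanning edges these registers at $c$.
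\end{itemize}
Let $V_c$ be the family of all $v_c(q)$, together with $c$ and $\pm\infty$. Early values exceed $c$, and late values are below $c$. The auxiliary datum at $c$ is the order type of this indexed family.

Let $z$ be a position, $c=z-\frac12$, and $c'=z+\frac12$. At most one point is mapped to $z$. Hence the presentations of the arguments at $z$ determine, for each of the following quantities, an expression of the stated form.
\begin{itemize}
\item Each early $v_c(q)$, and also $f(z)$, is either $z$ or the minimum of a set of early values at $c'$.
\item Each late $v_{c'}(q)$, and also $f'(z)$, is either $z$ or the maximum of a set of late values at $c$.
\end{itemize}
So the order type of the early values is determined from right to left, starting with $+\infty$ at the last cut. That of the late values is determined from left to right, starting with $-\infty$ at the first cut. The auxiliary data can therefore be checked locally. Moreover, the data at $z$, $c$, and $c'$ determine the relative order of all members of $V_c\cup V_{c'}\cup\{f(z),f'(z)\}$.

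For $x<c$, let the register of $x$ at $c$ be the place of $f(x)$ in the order of $V_c$: either at a member, or strictly between two consecutive members. If $f(x)>c$, then $f(x)$ is a member of $V_c$, since an optimal partial witness, if there is one, crosses $c$ in some configuration. If $f(x)<c$, note that each member of $V_{c'}\cup\{f'(z)\}$ belongs to $V_c$ or exceeds $c$. In both cases, the register at $c$ determines the register at $c'$ and tells whether $f(x)<f'(z)$.

This defines $\mu_z$ and $F_z$. The place of $f(z)$ in $V_{c'}$ gives $\iota_z$, and $b_z=0$. The width is at most $2(kr_1\cdots r_m+3)\le 8k\,r_1\cdots r_m$, and the bound $2^{O(|\psi|)}$ follows by induction.
\end{proof}

\section{Model checking of $\BEM$ formulas over Kripke structures}\label{sec:mc}

We define MC as in~\cite{BMM22}. An \emph{initial trace} of a finite Kripke structure $\mathcal K$ is the word of labels along a finite path from its initial state. We write $\mathcal K\models\varphi$ if $\varphi$ holds on $[1,|w|]$ in every initial trace $w$. All modalities range over the intervals of $w$.

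\begin{thm}\label{thm:mc}
The upper bounds of Theorems~\ref{thm:upper} and~\ref{thm:exps} also hold for MC.
\end{thm}
\begin{proof}
Both procedures guess a word from left to right. Run them on $\neg\varphi$, guess a path of $\mathcal K$ along with the word, and check $\neg\varphi$ on the whole word by following the register of the first position. This decides $\mathcal K\not\models\varphi$, and space classes are closed under complement.
\end{proof}

\begin{rem}
Homogeneity was used only for letters. The upper bounds remain valid if the atomic formulas are regular expressions, matched against the current interval as in~\cite{BMMP17}. An expression of length $n$ has at most $2^{O(n)}$ distinct rows and columns at each cut, and the states of its deterministic automaton serve as registers.
\end{rem}

\section{Hardness of MC and satisfiability checking for non-tame logics}\label{sec:hard}

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. The class \TOW\ consists of the problems decidable in time $\mathrm{tow}(e(n))$ for an elementary function $e$. Completeness is under elementary reductions~\cite{Sch16}.

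The reduction will use one formula to relate vertically adjacent cells of a grid. It will be sound whatever relation that formula denotes. So we only need to show that a suitable labelling \emph{can} give the formula its intended meaning.

\subsection{Definable classes of relations}

In this section, a relation is a finite set of intervals with rational endpoints. This lets us insert positions freely.

\begin{defi}
A formula $\psi$ \emph{defines} a class of relations if the following holds for every $R$ in the class. There are a labelling $\nu:\mathbb Q\to2^{AP}$ and a finite set $U_0\subseteq\mathbb Q$ containing the endpoints of $R$ such that, for every finite $U\supseteq U_0$, the formula $\psi$ holds in the word $\nu|_U$ exactly on the intervals of $R$.
\end{defi}

Formulas with disjoint sets of letters can be given their relations simultaneously, by superimposing the labellings. We always rename letters to make them disjoint.

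Write $[N]=\{1,\dots,N\}$. A \emph{block} consists of finite sets $X<Y$ of rationals and maps $\sigma:X\to2^{[N]}$ and $\tau:Y\to2^{[N]}$. Its relation is $\{[x,y]:\sigma(x)\cap\tau(y)\neq\emptyset\}$. Let $\Int_N$ be the class of finite unions of such relations, taken over blocks whose sets $X\cup Y$ have pairwise disjoint convex hulls. We obtain subclasses by restricting the blocks:
\begin{itemize}
\item in $\Eq_N$, all $\sigma(x)$ and all $\tau(y)$ are singletons;
\item in $\Lf^2_N$, all $\tau(y)$ are singletons;
\item in $\Lf^1_N$, all $\tau(y)$ are singletons and $|Y|\le N$.
\end{itemize}
The classes $\Rt^2_N$ and $\Rt^1_N$ are their mirror images, and $\Lf^0_N=\Rt^0_N=\Eq_N$. Note that $\Lf^1_N\subseteq\Lf^2_N$, and that a complete relation $X\times Y$ is an $\Eq_N$-block.

In BE, the formula $\pi=\neg\dm B\top$ recognizes point intervals. The formula $\mathit{first}(p)=(\pi\wedge p)\vee\dm B(\pi\wedge p)$ tests the first position, its mirror image $\mathit{last}(p)$ tests the last, and $\mathit{some}(p)=p\vee\dm Dp$ tests whether $p$ occurs. Thus $\pi\wedge p$ defines the class of finite sets of point intervals. Placing a letter $\#$ between consecutive blocks, we see that $\Eq_8$ is defined by
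\[
\neg\mathit{some}(\#)\wedge\bigvee_{i\in[8]}\bigl(\mathit{first}(p_i)\wedge\mathit{last}(q_i)\bigr).
\]

\subsection{Exponentiating equality tests}

We first show how ties can be used to enforce equalities.

\begin{lem}\label{lem:orient}
Let $u$ and $v$ be tied outside $A$ in some view. There is a set $F$ of loose links avoiding $A$, each directed rightwards or leftwards, such that:
\begin{enumerate}
\item each gap in $F$ is spanned by an edge;
\item gaps in $F$ that share a point have the same direction;
\item $u$ and $v$ can reach each other, avoiding $A$, along firm links and directed links of $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Delete $A$ and contract the firm links. If $u$ and $v$ are merged, take $F=\emptyset$. Otherwise Menger's theorem gives two paths between them with no link in common. Let $F$ be their union, which is connected and has even degrees. Each gap of $F$ lies on a cycle, so some other link joins its two sides in the pattern. That link is an edge, which proves (1).

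Replace each maximal sequence of adjacent gaps of $F$ by a single link between its extreme points. The degrees stay even, so the links can be directed to make each in-degree equal to the out-degree. Give each gap the direction of the link that replaced it. This ensures (2) and keeps the degrees balanced. A connected balanced digraph is strongly connected, which proves (3).
\end{proof}

\begin{lem}\label{lem:gadget}
Suppose that $\Eq_N$, $\Lf^\lambda_N$, and $\Rt^\rho_N$ are defined by formulas of length at most $n$. Consider a view of a pattern $P\in\cM$, and a port $u$ of $s$ that is wide for the grade $(\lambda,\rho)$.
\begin{enumerate}
\item If the view is two-sided and $u$ is tied outside $A=\{s,t\}$ to a wide port $v$ of $t$, then $\Int_N$ is definable.
\item If the view is two-sided and $u$ is tied outside $A=\{s\}$ to $v=t$, then $\Lf^2_N$ is definable.
\item If $\Lambda'=\emptyset$ and $u$ is tied outside $A=\{s\}$ to $v=t$, then $\Lf^1_N$ is definable.
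\end{enumerate}
In each case the formula has length $O(n)$. The mirror statements hold as well.
\end{lem}
\begin{proof}
Let $R$ belong to the class to be defined, and let $R_0\in\Eq_N$ be the union of the complete relations $X\times Y$ of its blocks. We construct relations $R_1,\dots,R_m$ such that
\[
R=R_0\cap\dm P(R_1,\dots,R_m).
\]
Each $R_i$ will lie in an available class that does not depend on $R$, so this suffices.

Take $F$ from Lemma~\ref{lem:orient}. A \emph{group} is a maximal set of consecutive points outside $A$ joined by gaps of $F$. It lies in a window or is remote. It has the direction of its gaps, and a group with one point counts as rightwards.

A \emph{table} for a group and a set $C\subseteq[N]$ is a sequence of rationals, called \emph{tokens}, with one entry for each \emph{value} $\gamma\in C$. The entry consists of one token of value $\gamma$ for each point of the group, in the order of the points. The entries appear by increasing value if the group is directed rightwards, and by decreasing value otherwise. Hence, if the two points of a gap in $F$ are mapped in increasing order to their tokens in one table, the value does not decrease along the direction of the gap.

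\smallskip\noindent\emph{Placing the tokens.}
Enclose the blocks of $R$ in pairwise disjoint open intervals, called \emph{sites}, and consider one block $(X,Y,\sigma,\tau)$. The tokens of $s$ are the elements of $X$, and those of $t$ are the elements of $Y$. All other tokens are placed inside the site as follows.
\begin{itemize}
\item Surround the elements $x\in X$ by small disjoint intervals, called \emph{cells}. The cell of $x$ receives a table with $C=\sigma(x)$ for each group in $\Lambda$. These tables and $x$ appear in the order of the pattern.
\item In cases (1) and (2), do the same for each $y\in Y$, with $\Lambda'$ and $C=\tau(y)$. In case (2), the table of the group of $t$ has one entry, whose token for $t$ is $y$.
\item Each remote group that does not contain $t$ receives one table with $C=[N]$.
\item In case (3), the group of $t$ is remote. Number $Y$ by $1,\dots,|Y|$ along the direction of this group. Let $\tau(y)$ consist of the number of $y$, and redefine $\sigma$ so that the relation is unchanged. The group receives one table with $C=[\,|Y|\,]$, interleaved with $Y$ so that its tokens for $t$ are the elements of $Y$.
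\end{itemize}
The remote tables, the set of all cells of $X$, and the set of all cells of $Y$ occupy disjoint stretches, in the order of the pattern. This is possible because $X<Y$ and $\mathbb Q$ is dense.

\smallskip\noindent\emph{Choosing the relations.}
A loop receives the point intervals at the tokens of its point. An edge $(a,b)$ with $a<b$ receives the intervals from a token of $a$ to a token of $b$ such that the two tokens
\begin{itemize}
\item lie in the same site,
\item lie in the same cell, if $a$ and $b$ belong to the same window, and
\item have the same value, if neither $a$ nor $b$ belongs to $A$.
\end{itemize}
This relation is in $\Eq_N$. It has one block per entry if $a$ and $b$ are in the same group. Otherwise it has one block per cell if they are in the same window, and one block per site if they are not.

We make one adjustment. If $u\notin\Lambda$, choose an edge between $s$ and $u$, and require in addition that the value of the token of $u$ belong to $\sigma(x)$, where $x$ is the token of $s$. The new relation is in $\Lf^1_N$ if $u$ is remote and $s<u$, in $\Rt^1_N$ if $u$ is remote and $u<s$, and in $\Lf^2_N$ if $u\in\Lambda'$. Since $u$ is wide, this class is available. In case (1), we treat $t$, $v$, and $\tau$ in the same way.

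\smallskip\noindent\emph{Correctness.}
Let $[x,y]\in R_0$. If $\gamma\in\sigma(x)\cap\tau(y)$, map each point outside $A$ to its token of value $\gamma$ in the cell of $x$, in the cell of $y$, or in the remote table of their site. With $h(s)=x$ and $h(t)=y$, this is a witness.

Conversely, let $h$ be a witness. Each point other than $s$ and $t$ is an end of an edge, so it is mapped to one of its tokens. Each gap of a window is spanned by an edge whose image lies in one cell. Hence $\Lambda$ is mapped into the cell of $x$, and $\Lambda'$ into the cell of $y$. By Lemma~\ref{lem:orient}(1), each remote gap of $F$ is mapped into one site. So every gap of $F$ is mapped into one table.

Values are therefore preserved along firm links avoiding $A$, and they do not decrease along $F$. By Lemma~\ref{lem:orient}(3), the tokens $h(u)$ and $h(v)$ have the same value. By construction, the first value belongs to $\sigma(x)$ and the second to $\tau(y)$. Thus $[x,y]\in R$.
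\end{proof}

\begin{lem}\label{lem:tower}
If $\cM$ is not tame, then a formula defining $\Eq_{\mathrm{tow}(n)}$ can be computed in time $2^{O(n)}$.
\end{lem}
\begin{proof}
Suppose that $\Eq_N$ is definable, with $N$ even, and start with the grade $(0,0)$. No grade is stable for all of $\cM$. If the current grade violates (S2), (S3), or (S4), then Lemma~\ref{lem:gadget} lets us increase $\lambda$ or $\rho$ while keeping $\Lf^\lambda_N$ and $\Rt^\rho_N$ definable. After at most four such steps the grade violates (S1), and the lemma gives a formula for $\Int_N$.

Now take a relation in $\Eq_{2^{N/2}}$, and write its values as strings of $N/2$ bits. Identify $[N]$ with $[N/2]\times\{0,1\}$. If $x$ has value $\xi$ and $y$ has value $\eta$, put
\[
\sigma(x)=\{(i,\xi_i):i\in[N/2]\},\qquad \tau(y)=\{(i,1-\eta_i):i\in[N/2]\}.
\]
These sets meet exactly when $\xi\ne\eta$. So the given relation is the difference of a union of complete blocks and a member of $\Int_N$.

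We have passed from $N$ to $2^{N/2}$ and multiplied the length of the formula by a constant. Starting from $N=8$, after $n$ rounds we have $N\ge\mathrm{tow}(n)$.
\end{proof}

\subsection{The reduction}

We use the standard simulation of machines by tiles~\cite{vEB97}. From a Turing machine and an input, one can compute in polynomial time a set $\Delta$ of square tiles with coloured sides, with the following property. Some non-empty rectangle can be tiled by $\Delta$, with matching adjacent sides and a white border, if and only if the machine accepts. If it accepts in space $\ell$, at least the length of the input, then $O(\ell)$ columns suffice.

\begin{thm}\label{thm:lower}
If $\cM$ is not tame, then satisfiability and MC for $\BEM$ are \TOW-hard.
\end{thm}
\begin{proof}
Given an instance of a problem in \TOW, we compute in elementary time a set $\Delta$ and a number $n$ such that a negative instance has no tiling, and a positive one has a tiling with at most $\mathrm{tow}(n)$ columns. Let $V$ be the disjunction of two copies of the formula of Lemma~\ref{lem:tower}, with disjoint letters.

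We use a fresh letter for each tile and a letter $\$$ that separates rows. Positions with none of these letters are ignored. Let $\Phi$ state the following about the current interval and its sub-intervals.
\begin{enumerate}
\item Each position carries at most one of the new letters, and some tile occurs. Consecutive tiles of a row match. The outer sides of the first and last rows, and of the first and last tiles of each row, are white.
\item Each $V$-interval begins and ends with tiles that match vertically, and contains exactly one~$\$$.
\item Each tile outside the last row begins a $V$-interval, and each tile outside the first row ends one.
\item No $V$-interval properly contains another.
\end{enumerate}
These conditions are expressible from $V$ using $\dm B$, $\dm E$, $\mathit{first}$, $\mathit{last}$, and $\mathit{some}$. For example, (4) asserts $V\to\neg\dm DV$ on the current interval and all its sub-intervals. The first half of (3) asserts
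\[
\Bigl(\mathit{some}(\$)\wedge\bigvee_{d\in\Delta}\mathit{first}(d)\Bigr)\to(V\vee\dm BV)
\]
on the current interval and all its suffixes.

Suppose that $\Phi$ holds. Whatever relation $V$ denotes, (2)--(4) make it an order-preserving bijection between the tiles of any two consecutive rows. So the rows form a tiling.

Conversely, write a tiling with at most $\mathrm{tow}(n)$ columns along $\mathbb Q$, row by row. Vertical adjacency between rows $i$ and $i+1$ is an $\Eq_{\mathrm{tow}(n)}$-block, with the column numbers as values. The blocks for odd $i$ have disjoint convex hulls, and so do those for even $i$. Hence some labelling makes $V$ denote exactly vertical adjacency, and $\Phi$ holds on the whole of every sufficiently large finite restriction.

For MC, let $\mathcal K$ have one state for each set of letters of $\Phi$, all transitions, and initial label $\emptyset$. In the models just constructed, only finitely many rationals need a non-empty label, so we may add an unlabelled first position. Thus $\mathcal K\not\models\neg\Phi$ if and only if a tiling exists. Both reductions are elementary, and \TOW\ is closed under complement.
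\end{proof}

Every $\BEM$ formula translates into first-order logic over words with linear overhead, so both problems always belong to \TOW~\cite{Sch16}. Theorems~\ref{thm:upper}, \ref{thm:mc}, and~\ref{thm:lower} now give the classification.

\begin{thm}\label{thm:main}
Let $\cM$ be a finite set of patterns. If $\cM$ is tame, then satisfiability and MC for $\BEM$ under homogeneity are in 4-\EXPS. Otherwise they are \TOW-complete, and hence not elementary. Which case holds can be decided in time polynomial in the size of $\cM$.
\end{thm}

Both problems are \EXPS-hard already for BE~\cite{BMM19,DMPS23}. Together with Proposition~\ref{prop:ex}(3) and Theorems~\ref{thm:exps} and~\ref{thm:mc}, this gives the exact complexity for sub-interval patterns.

\begin{cor}\label{cor:sub}
Let $\cM$ be a finite set of sub-interval patterns. Satisfiability and MC for $\BEM$ under homogeneity are \TOW-complete if some pattern of $\cM$ is covering, and \EXPS-complete otherwise.
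\end{cor}

\section{Conclusions}

We have determined which extensions of BE by interval patterns are elementarily decidable under homogeneity. They are the ones whose patterns all belong to one of nine explicit classes, one for each grade. All the others are as hard as first-order logic over words.

Two questions remain open. The first is the exact complexity of the tame logics that look outside the current interval, since we have no matching lower bound for 4-\EXPS. The second concerns modalities given by a disjunction of patterns that are not available separately. Our upper bounds apply when those patterns form a tame set, but our lower bound does not apply. For instance, the disjunction of all patterns with two edges merely says that each argument holds somewhere, although chop is one of its disjuncts.

\end{document}
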